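\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mG}{\mathcal G}
\newcommand{\mB}{\mathcal B}
\newcommand{\mT}{\mathcal T}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title{\bf A Note on Orbits of WDVV Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the orbits of Dubrovin's Legendre-type and inversion symmetries of the WDVV equations. In dimension $N\geq4$ these symmetries generate every pairing-preserving gauge transformation of the deformed flat connection that is polynomial in the inverse spectral parameter. Neither semisimplicity nor an Euler field is needed. We deduce that, in every dimension and with resonances allowed, the braid orbit of the Stokes matrix is a complete invariant of a semisimple Frobenius manifold under the symmetries. For an irreducible Stokes matrix we also find the least number of inversions required and the reduced members of the orbit.
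\end{abstract}

\section{Introduction}

A Frobenius manifold carries a flat metric and a multiplication of tangent vectors, both encoded locally in one function, the primary free energy \cite{Dub96}. Let $V=\C^N$, with basis $e_1,\dots,e_N$ and metric $\lan x,y\ran=\sum_\alpha x^\alpha y^{N+1-\alpha}$. We write $A^*$ for the adjoint of $A$, and $u\otimes v$ for the operator $y\mapsto\lan v,y\ran u$. A holomorphic function $F(t)$, $t\in V$, taken modulo quadratic terms, defines a product by
\[
\lan e_\alpha\cdot e_\beta,e_\gamma\ran=\pa_\alpha\pa_\beta\pa_\gamma F(t).
\]
The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations have two parts.
\begin{itemize}
\item The product is associative and has a constant unit $e\in V$. We then call $F$ a \emph{solution}.
\item $EF=(3-d)F$ modulo quadratic terms, for an Euler field $E$ with
\[
E(t)=(1-\tfrac d2-\mu)t+r,\qquad \mu^*=-\mu,\qquad \mu e=-\tfrac d2\,e .
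\]
We then call the solution a \emph{Frobenius manifold}. The constant matrix $\mu$ need not be diagonalizable. Its eigenvalues are denoted by $\mu_\alpha$.
\end{itemize}

Dubrovin \cite[Appendix B]{Dub96} found two kinds of symmetries of these equations, the Legendre-type transformations and the inversion. Assuming that the transformations involved are invertible, he showed that they bring a Frobenius manifold to a \emph{reduced} one, meaning that
\begin{equation}
0\leq \mathrm{Re}\,q_\alpha\leq \mathrm{Re}\,d\leq1,\qquad q_\alpha=\mu_\alpha+d/2 .
\label{red}
\end{equation}
Chen, Lee and Tu \cite{CLT} worked out the orbits for $N=2$ and parameterized them by a polytropic exponent $h$.

Later work has explained the effect of each symmetry separately. Their action on principal hierarchies and tau functions was found in \cite{XZ,LXZ}. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} identified the inversion with one particular element of the twisted loop group of Givental and van de Leur \cite{Giv,vdL}. Yang \cite{Yang} proved that Legendre-type transformations preserve the monodromy data. Extensions to non-flat units, with a classification for $N=2$, are given in \cite{SS,BFKPS}. To our knowledge, the question of which solutions can be joined by the symmetries has not been answered for $N>2$.

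We prove the following.
\begin{itemize}
\item For $N\geq4$ and for \emph{every} solution, the symmetries generate the whole polynomial twisted loop group, and all steps can be kept regular at a prescribed point (Theorem \ref{main}). The bound $N\geq4$ is sharp.
\item For every $N\geq2$, two semisimple Frobenius manifolds are joined by the symmetries exactly when their Stokes matrices agree (Theorem \ref{stokes} and Corollary \ref{moduli}). The case $N=2$ is the classification of \cite{CLT}.
\item For an irreducible Stokes matrix, all steps can be kept quasi-homogeneous, the least number of inversions is the rank of a block Hankel matrix, and Dubrovin's reduction needs no invertibility assumption (Theorems \ref{stokes} and \ref{reduced}).
\end{itemize}
In the first two statements the intermediate solutions need not be quasi-homogeneous. An example with $N=4$ shows that this cannot be avoided.

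Section 2 collects what we need about the deformed flat connection. Section 3 factorizes its gauge transformations into WDVV symmetries. Section 4 describes the moduli space of semisimple Frobenius manifolds.

\section{Deformed Flat Connection}

\subsection{Gauge Maps}

Let $\Omega$ be the Hessian of a solution $F$, viewed as a symmetric operator on $V$, and let $C=d\Omega$. Then $C(X)$ is multiplication by $X$, and $Ce=dt$. The pair $(C,e)$ therefore determines the coordinates $t$, up to translation, and the solution. Associativity is the compatibility condition of
\begin{equation}
dY=zCY .
\label{lin}
\end{equation}

For a Frobenius manifold put
\[
U=C(E),\qquad D=z\pa_z-zU-\mu .
\]
Taking the Hessian of the quasi-homogeneity condition gives
\begin{equation}
dU=C+[C,\mu],
\label{hom}
\end{equation}
which says that $D$ commutes with the connection (\ref{lin}). Conversely, suppose that a vector field $E$ and a constant skew matrix $\mu$ satisfy (\ref{hom}), and that $\mu e=-\frac d2e$. Applying (\ref{hom}) to $e$ shows that $E(t)=Ue$ has the required affine form. Integrating (\ref{hom}) then gives quasi-homogeneity. The matrix $\mu$ is determined by $C$ and $E$, because an operator commuting with all multiplications is a multiplication, and hence symmetric.

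Now let $F$ and $\hat F$ be solutions on the same connected manifold, each with its own flat coordinates. A \emph{gauge map} from $F$ to $\hat F$ is a polynomial $G=\sum_{j=0}^mG_jz^{-j}$ with holomorphic coefficients such that
\begin{equation}
dG=z(\hat CG-GC),\qquad G(-z)^*G(z)=1 .
\label{gauge}
\end{equation}
The first condition says that $G$ carries solutions of (\ref{lin}) to solutions of the hatted system. In coefficients it reads
\begin{equation}
\hat CG_0=G_0C,\qquad dG_j=\hat CG_{j+1}-G_{j+1}C .
\label{coef}
\end{equation}
The second says that $G$ preserves the pairing $(x|y)=\lan\bar x,y\ran$, where the bar denotes $z\mapsto-z$. Products and inverses of gauge maps are gauge maps.

\begin{lem}\label{basic}
{\rm(i)} If gauge maps $G$ from $F$ to $\hat F$ and $G'$ from $F$ to $F'$ agree at one point $p$, then $G=G'$ and $\hat C=C'$.

{\rm(ii)} Let $F,\hat F$ be Frobenius manifolds. Suppose that $G$ is holomorphic near $z=\infty$ and satisfies {\rm(\ref{gauge})} and $GD=\hat DG$. Then $G$ is a polynomial in $z^{-1}$, and its degree has the form $\mu_\alpha-\hat\mu_\beta$.
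\end{lem}

\begin{proof}
(i) By (\ref{coef}), the top coefficient of the gauge map $G'G^{-1}$ is constant. Since $G'G^{-1}$ equals $1$ at $p$, it has degree zero and equals $1$ everywhere.

(ii) The linear equation $z\pa_zG=(z\hat U+\hat\mu)G-G(zU+\mu)$ continues $G$ to a single-valued function on $\C^*$. The equation is Fuchsian at $z=0$, so $G$ has at most a pole there. Its top coefficient satisfies $mG_m=G_m\mu-\hat\mu G_m$, which gives the degree.
\end{proof}

\subsection{Stokes Matrices}

Near a semisimple point a solution has canonical coordinates $u_i$, and there is an orthonormal frame $f_i(u)$ of $V$ with
\[
C=\sum_i f_i\otimes f_i\,du_i .
\]
Put $\bu=\mathrm{diag}(u_1,\dots,u_N)$. System (\ref{lin}) has a formal solution \cite{Dub99,Giv}
\begin{equation}
\Phi\, e^{z\bu},\qquad \Phi=\Phi_0+\Phi_1z^{-1}+\cdots,\qquad \Phi_0=(f_1,\dots,f_N),\qquad \Phi(-z)^*\Phi(z)=1 .
\label{formal}
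\end{equation}

For a Frobenius manifold we take the $u_i$ to be the eigenvalues of $U$, and we work on a small ball where they are distinct. We use the following facts from \cite[Lecture 4]{Dub99}; see also \cite{Sab}. They do not depend on the Jordan form of $\mu$.

There is a unique series (\ref{formal}) that also solves $DY=0$. An admissible line in the $z$-plane determines two sectors $\Pi_R,\Pi_L$ of opening greater than $\pi$, which overlap in two narrow sectors $\Pi_\pm$. There are unique solutions $Y_R,Y_L$ of (\ref{lin}) and $DY=0$ that are asymptotic to (\ref{formal}) in $\Pi_R,\Pi_L$, locally uniformly in $u$. They satisfy
\[
Y_L=Y_R\,\mS\ \text{ on }\Pi_+,\qquad Y_L=Y_R\,\mS^T\ \text{ on }\Pi_- .
\]
The Stokes matrix $\mS$ is constant, and it is unitriangular for a suitable order of the $u_i$. The eigenvalues of $\mS^T\mS^{-1}$ are the numbers $e^{2\pi i\mu_\alpha}$. Changing the signs of the $f_i$ replaces $\mS$ by $\epsilon\mS\epsilon$, with $\epsilon=\mathrm{diag}(\pm1)$.

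We call $\mS$ \emph{irreducible} if no permutation of the indices makes it block diagonal with more than one block.

\begin{lem}\label{stk}
Let $F,\hat F$ be semisimple Frobenius manifolds over the same ball of canonical coordinates, with Stokes matrices taken for the same admissible line. A gauge map from $F$ to $\hat F$ exists if and only if $\hat\mS=\epsilon\mS\epsilon$ for some $\epsilon$. It can then be chosen with $GD=\hat DG$. If $\mS$ is irreducible, the gauge map is unique up to sign.
\end{lem}

\begin{proof}
Suppose the signs can be chosen so that $\hat\mS=\mS$. Then $\hat Y_RY_R^{-1}$ and $\hat Y_LY_L^{-1}$ agree on $\Pi_\pm$. They define a function $G$ holomorphic at $z=\infty$, with expansion $\hat\Phi\Phi^{-1}$, and Lemma \ref{basic}(ii) applies.

Conversely, let $G$ be any gauge map. The matrix $A_R(z)=\hat Y_R^{-1}GY_R$ does not depend on $u$. As $z\to\infty$ in $\Pi_R$,
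\[
e^{z\bu}A_Re^{-z\bu}\longrightarrow\hat\Phi_0^{-1}G_0\Phi_0=:\epsilon ,
\]
uniformly on a polydisc of some radius $\rho$ about a point $u^0$. For $i\neq j$, choosing $u$ in this polydisc according to $\arg z$ gives
\[
(A_R)_{ij}\,e^{z(u^0_i-u^0_j)}=O(e^{-\rho|z|}).
\]
A holomorphic function with this decay in a sector of opening greater than $\pi$ vanishes, by the Phragm\'en--Lindel\"of principle. So $A_R$ is diagonal, and the orthogonal matrix $\epsilon$ is a sign matrix. Likewise $A_L=\hat Y_L^{-1}GY_L$ is diagonal with limit $\epsilon$. On $\Pi_+$ we have $\hat\mS A_L=A_R\mS$, and the limit gives $\hat\mS=\epsilon\mS\epsilon$.

For uniqueness it suffices to take $\hat F=F$. The diagonal entries of $\mS A_L=A_R\mS$ give $A_L=A_R$, and irreducibility makes this matrix scalar. So $G$ is a scalar polynomial with $G(-z)G(z)=1$, that is, $G=\pm1$.
\end{proof}

\begin{lem}\label{split}
On such a ball, suppose that a constant vector $v\neq0$ is nowhere invertible for the product. Then $\mu$ is block diagonal, with two nonempty blocks, in the frame $f_i$, and $\mS$ is reducible.
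\end{lem}

\begin{proof}
From $dC=0$ and (\ref{hom}) one obtains, for $i\neq j$, the standard relations
\begin{equation}
\pa f_i/\pa u_j=\gamma_{ij}f_j,\qquad \lan f_j,\mu f_i\ran=(u_i-u_j)\gamma_{ij}.
\label{rot}
\end{equation}
The vector $v$ is invertible where all $\psi_i=\lan f_i,v\ran$ are nonzero. Hence $Z=\{i:\psi_i\equiv0\}$ is a nonempty proper subset of the indices. For $i\in Z$ and $j\notin Z$, differentiation gives $\gamma_{ij}\psi_j=0$, so $\gamma_{ij}=0$. Thus $\mu$ is block diagonal. So are the system $DY=0$ and its Stokes matrix.
\end{proof}

\section{Gauge Transformations}

\subsection{WDVV Symmetries as Gauge Maps}

We regard each symmetry as a change of flat coordinates on a fixed manifold. An affine isometry $\hat t=Qt+t_0$, $Q\in O(V)$, has the constant gauge map $Q$. For an isotropic $v\in V$ and $c\in\C$ put
\[
T_v(c)=1+cw\,v\otimes v,\qquad w=z^{-1}.
\]

\medskip\noindent
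{\bf Type 1. Legendre-type transformation $S_v$.}
For a constant vector $v$ that is invertible for the product, set $\hat t=\Omega v$ and $\hat\Omega=\Omega$. This is Dubrovin's $S_\kappa$ in a flat basis whose $\kappa$-th vector is $v$. It sends $(C,e)$ to $(C,v)$, so its gauge map is $1$. By Section 2.1, the transform of a Frobenius manifold is a Frobenius manifold with the same $E$ exactly when $v$ is an eigenvector of $\mu$. In that case $\hat\mu=\mu$.

\medskip\noindent
{\bf Type 2. Inversion $I$.}
The unit must be isotropic, and an isometry then makes $e=e_1$. Where $t^N\neq0$, set
\[
\hat t^1=\frac{\lan t,t\ran}{2t^N},\quad \hat t^\alpha=\frac{t^\alpha}{t^N}\ \ (1<\alpha<N),\quad \hat t^N=-\frac1{t^N},\quad
\hat F=\frac{F-\frac12t^1\lan t,t\ran}{(t^N)^2}.
\]
Let $P$ be the orthogonal projector onto $V'=\mathrm{span}(e_2,\dots,e_{N-1})$. Differentiation gives
\[
d\hat t=(t^N)^{-1}J\,dt,\qquad J=P+e_1\otimes t-\hat t\otimes e_1,\qquad J^*J=1,\qquad Je_1=t^Ne_1 .
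\]
The inversion multiplies both the metric and the tensor of third derivatives by $(t^N)^{-2}$ \cite[Appendix B]{Dub96}. So it preserves the product, $\hat e=e_1$, and $\hat C=JCJ^{-1}$. Moreover
\[
dJ=e_1\otimes dt-d\hat t\otimes e_1=(e_1\otimes e_1)C-\hat C(e_1\otimes e_1).
\]
Comparison with (\ref{coef}) shows that $I$ has the gauge map
\begin{equation}
G_I=J-z^{-1}e_1\otimes e_1=J\,T_{e_1}(-1/t^N).
\label{GI}
\end{equation}
This is the elementary Schlesinger transformation of \cite{Dub96,DSS}.

\medskip
A \emph{chain} is a finite sequence of Legendre-type transformations, inversions and affine isometries. Its gauge map is the product of the gauge maps of its steps. A chain is \emph{regular at $p$} if every step is defined at the point $p$. Chains can be reversed, because $S_e$ undoes $S_v$ and $I^2$ is an isometry.

\subsection{Factorization of Polynomial Loops}

The value of a gauge map at a point belongs to the polynomial twisted loop group
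\[
\mG_N=\{R\in\mathrm{End}(V)[w]\ :\ R(-w)^*R(w)=1\}.
\]
The next lemma is of a kind familiar for unitary groups over Euclidean rings \cite{HO} and for Kac--Moody groups; see \cite{Goe} for nilpotent generators of untwisted loop groups. We give a direct proof using the classical Eichler transformations.

\begin{lem}\label{gen}
For $N\geq4$, every $R\in\mG_N$ with $R(0)=1$ is a product of matrices $T_v(c)$.
\end{lem}

\begin{proof}
Write $x\in V[w]$ as $(x^1,x',x^N)$ with $x'\in V'[w]$. For $a\in V'[w]$ and $b\in\C[w]$ with $b+\bar b+(a|a)=0$, define $B(a,b)\in\mG_N$ by
\[
B(a,b):\ (x^1,x',x^N)\mapsto\big(x^1-(a|x')+bx^N,\ x'+ax^N,\ x^N\big).
\]
For given $a$, the allowed $b$ are $-\frac12(a|a)$ plus an arbitrary odd polynomial. One has
\begin{equation}
B(a,b)B(\tilde a,\tilde b)=B\big(a+\tilde a,\ b+\tilde b-(a|\tilde a)\big).
\label{heis}
\end{equation}

\emph{Step 1. For every $N$, the group $\mB_N$ generated by $O(V)$ and all $B(a,b)$ equals $\mG_N$.}
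For $N\leq1$ we have $\mG_N=O(V)$. Let $N\geq2$ and $R\in\mG_N$. The isotropic vectors span $V$, and $O(V)$ is transitive on the nonzero ones. So some vector $x$ in the orbit $\mB_NRe_1$ has $x^N\neq0$. Choose one with $\deg x^N$ minimal.

Using some $B(a,b)$ and division with remainder, we arrange $\deg x'<\deg x^N$. The identity $(x|x)=0$ reads
\[
\frac{x^1}{x^N}+\frac{\bar x^1}{\bar x^N}=-\frac{(x'|x')}{x^N\bar x^N},
\]
and its right side vanishes at $w=\infty$. Hence the polynomial part of $x^1/x^N$ is odd. Removing it with some $B(0,b)$, we also arrange $\deg x^1<\deg x^N$.

Let $u\neq0$ be a constant isotropic vector orthogonal to $e_N$. The polynomial $\lan u,x\ran$ has degree less than $\deg x^N$, and it is the last component of $Qx$ for an isometry with $Qu=e_1$. By minimality it vanishes. Taking $u=e_N$ gives $x^1=0$. Taking $u\in V'$ gives $x'=0$ when $N\geq4$; for $N=3$ this follows from $(x'|x')=0$. Thus $x=x^Ne_N$. Since $x$ is a column of an invertible polynomial matrix, $x^N$ is constant.

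After a further isometry we have $gRe_1=e_1$ for some $g\in\mB_N$. The vector $y=gRe_N$ satisfies $y^N=1$ and $(y|y)=0$, so $y=B(y',y^1)e_N$. Hence $B(y',y^1)^{-1}gR$ fixes $e_1$ and $e_N$, and lies in the group $\mG_{N-2}$ of $V'$. By induction this group is $\mB_{N-2}$. Its generators are isometries or $O(V)$-conjugates of matrices $B(a,b)$, so $R\in\mB_N$.

\emph{Step 2. For $N\geq4$, the group $\mT$ generated by $O(V)$ and all $T_v(c)$ contains every $B(a,b)$.}
Let $A$ be the set of $a$ such that $B(a,b)\in\mT$ for some $b$. By (\ref{heis}) it is an additive group. It contains $V'$, because $B(a,b)$ is an isometry when $a$ and $b$ are constant. For isotropic $u\in V'$, conjugation by $T_u(c)$ replaces $a$ by $a+cw\lan u,a\ran u$. Since $\dim V'\geq2$, the isotropic vectors span $V'$. So $w^kV'\subset A$ implies $w^{k+1}V'\subset A$, and $A=V'[w]$.

Now take $u,\tilde u\in V'$ with $\lan u,\tilde u\ran=1$, and $\phi\in\C[w]$. By (\ref{heis}), the commutator of elements of $\mT$ with $a=\phi u$ and $\tilde a=\tilde u$ is $B(0,\phi-\bar\phi)$. Every odd polynomial has the form $\phi-\bar\phi$, which completes Step 2.

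Thus $\mT=\mG_N$. Since $QT_v(c)Q^{-1}=T_{Qv}(c)$, the isometries in a word for $R$ can be collected on the left, where their product is $R(0)=1$.
\end{proof}

The construction below realizes $T_v(c)$ by symmetries when $v$ is invertible. A constant vector may fail to be invertible everywhere on the manifold, as happens for a nilpotent class in a classical cohomology ring. The next lemma removes this obstacle.

\begin{lem}\label{inv}
Let $N\geq4$, and let $V$ carry any commutative associative unital product for which the metric is invariant. Then every $T_v(c)$ is a product of matrices $T_u(c')$ with $u$ isotropic and invertible.
\end{lem}

\begin{proof}
Suppose that $v$ lies in an isotropic plane $W$, and let $u_1,u_2,u_3\in W$ be pairwise non-proportional. The tensors $u_i\otimes u_i$ form a basis of $\mathrm{Sym}^2W$, and their products as operators vanish. Therefore
\begin{equation}
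T_v(c)=T_{u_1}(c_1)T_{u_2}(c_2)T_{u_3}(c_3)
\label{three}
\end{equation}
for suitable $c_i$.

For each of the finitely many characters $\chi$ of the algebra, define $s_\chi$ by $\lan s_\chi,x\ran=\chi(x)$. The non-invertible elements form the union of the hyperplanes $s_\chi^\perp$. Since $x\cdot s_\chi=\chi(x)s_\chi$, the vectors $s_\chi$ for different characters are orthogonal. By one application of (\ref{three}) we may assume that $v$ is proportional to no $s_\chi$. We may also assume that $v$ is not invertible.

We claim that the isotropic cone of $v^\perp$ contains an invertible vector $a$. For $N\geq5$ this cone is a quadric of rank at least three, so it is irreducible and spans $v^\perp$. If it had no invertible vector, it would lie in a single $s_\chi^\perp$, and $v$ would be proportional to $s_\chi$.

For $N=4$ the cone is the union of two planes $W_\pm=W_\pm^\perp$. If neither contains an invertible vector, each contains some $s_{\chi_\pm}$. These two vectors represent the two isotropic lines of the nondegenerate plane $v^\perp/\C v$. So they are distinct and not orthogonal, a contradiction.

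In the isotropic plane spanned by $v$ and $a$, all but finitely many lines are spanned by invertible vectors. A second application of (\ref{three}) finishes the proof.
\end{proof}

\subsection{Gauge Maps as WDVV Symmetries}

\begin{thm}\label{main}
Let $N\geq4$, and let $F$ be any solution near any point $p$.

{\rm(i)} Every $R\in\mG_N$ is the value at $p$ of the gauge map of a chain that starts from $F$ and is regular at $p$.

{\rm(ii)} A solution $\hat F$ near $p$ is obtained from $F$ by a chain regular at $p$ if and only if there is a gauge map from $F$ to $\hat F$. Every such gauge map is the gauge map of a chain regular at $p$.
\end{thm}

\begin{proof}
Let $v$ be isotropic and invertible at $p$, and let $c\neq0$. Perform the following steps.
\begin{enumerate}
\item Apply $S_v$.
\item Apply an isometry $Q$ with $Qv=e_1$, and translate so that $t^N(p)=-1/c$.
\item Apply $I$.
\item Apply the isometry $(J(p)Q)^{-1}$.
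\end{enumerate}
This chain is regular at $p$. By (\ref{GI}) its gauge map at $p$ is $Q^{-1}T_{e_1}(c)Q=T_v(c)$. In particular it does not change $C(p)$. A vector $u$ is invertible at $p$ exactly when $X\mapsto C(X)u$ is an isomorphism there, so the set of invertible vectors is unchanged too.

By Lemmas \ref{gen} and \ref{inv}, $R=R(0)\,T_{v_k}(c_k)\cdots T_{v_1}(c_1)$ with all $v_i$ isotropic and invertible at $p$. We perform the chain above for $v_1,\dots,v_k$ in turn and end with the isometry $R(0)$. This proves (i).

In (ii), necessity was shown in Section 3.1. Given a gauge map $G$, apply (i) to $R=G(p)$. By Lemma \ref{basic}(i), the resulting chain has gauge map $G$ and ends at a solution with the form $\hat C$. The transformation $S_{\hat e}$ and a translation now give $\hat F$.
\end{proof}

\begin{cor}\label{tep}
Consider two germs of Frobenius manifolds of dimension $N\geq4$. If their systems {\rm(\ref{lin})} and $DY=0$, together with the pairings, are holomorphically isomorphic near $z=\infty$, then the germs are joined by a chain regular at the base point.
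\end{cor}

This follows from Lemma \ref{basic}(ii) and Theorem \ref{main}. In the language of \cite{HM}, the hypothesis says that the two manifolds have the same (TEP)-structure. So the choices of opposite filtration and primitive section made in constructing a Frobenius manifold from such a structure \cite{HM,Sab} change the result only by finitely many of Dubrovin's symmetries. This holds also when the product is nowhere semisimple.

\begin{cor}\label{dense}
Let $N\geq4$, and let $F,\hat F$ be any two germs of solutions at semisimple points. For every $m\geq1$, some chain regular at the base point takes $F$ to a solution whose Taylor coefficients of degrees $3,\dots,m+2$ are those of $\hat F$.
\end{cor}

\begin{proof}
Identify the germs by canonical coordinates vanishing at the base point $p$. By (\ref{formal}), $\Gamma=\hat\Phi\Phi^{-1}$ is a formal series in $w$ satisfying (\ref{gauge}). Write $\Gamma(p)=\Gamma_0(p)R_\infty$. Multiplication by the scalar series $(\det R_\infty)^{-1/N}$ preserves (\ref{gauge}), so we may assume $\det R_\infty=1$.

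If a series $1+w^kX+\cdots$ preserves the pairing and has determinant one, then $X$ is symmetric and traceless for odd $k$, and skew for even $k$. The first space is spanned by the $v\otimes v$ with $v$ isotropic. The second is spanned by the $u\otimes v-v\otimes u$ with $u,v$ in an isotropic plane. Indeed, both spaces are irreducible under $O(V)$. These spanning operators $X'$ have square zero, so $1+cw^kX'\in\mG_N$. Order by order we obtain $R\in\mG_N$ with $R\equiv\Gamma(p)\bmod w^m$.

Let $G$ be the gauge map given by Theorem \ref{main}(i), and let $C'$ be the final form. The series $K=\Gamma G^{-1}$ satisfies $dK_j=\hat CK_{j+1}-K_{j+1}C'$ and $K(p)\equiv1\bmod w^m$. Descending induction gives $K_j=O(|u|^{m-j})$ for $1\leq j\leq m$, and then $K_0=1+O(|u|^m)$. Hence
\[
\hat C=K_0C'K_0^{-1}=C'+O(|u|^m).
\]
After $S_{\hat e}$ and a translation, the flat coordinates and the Hessians of the two solutions agree modulo $O(|u|^{m+1})$.
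\end{proof}

\noindent{\bf Sharpness.}
Theorem \ref{main} fails for $N=2,3$. In these dimensions, non-proportional isotropic vectors are never orthogonal. So a product $T_{v_1}(c_1)\cdots T_{v_k}(c_k)$ with $c_i\neq0$ and non-proportional neighbours has degree $k$, and its top coefficient is proportional to $v_1\otimes v_k$. If it were equal to $R=1+w^3e_1\otimes e_1\in\mG_N$, then $k=3$, and $v_1,v_3$ would be proportional to $e_1$. Its coefficient of $w$ could not then vanish. So part (i) fails.

For part (ii), take $F_{\rm cub}=\frac16\sum u_i^3$ in an orthonormal basis, with $p=0$. For small $u$ there is a Birkhoff factorization $Re^{-z\bu}=\Theta^{-1}G$, where $\Theta$ is holomorphic for $|z|\leq1$, $\Theta|_{z=0}=1$, and $G$ is holomorphic for $1\leq|z|\leq\infty$. This is the usual dressing construction \cite{vdL}. It yields a new solution and a gauge map $G$ to it with $G(p)=R$. By (\ref{coef}), a gauge map from $F_{\rm cub}$ to itself is diagonal, hence a constant sign matrix. So $G$ is unique up to such a matrix, and no chain regular at $p$ reaches the new solution.

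\section{Moduli Space}

\subsection{Quasi-homogeneous Chains}

We call a chain \emph{quasi-homogeneous} if all its members are Frobenius manifolds with the same Euler field. To construct such chains we factor a Schlesinger transformation into elementary ones, in the spirit of \cite{JM}. Here each factor must also preserve the pairing and come from an inversion.

Put $L=V[[z]]\subset V((z))$. The operator $D$ preserves $L$ and acts on $L/zL$ as $-\mu$. For a gauge map $G$ let
\[
L'=G^{-1}L,\qquad \delta(G)=\dim L'/(L\cap L').
\]
Equivalently, $\delta(G)$ is the rank of the block Hankel matrix $(G_{i+j-1})_{i,j\geq1}$. Parallel transport for (\ref{lin}) is multiplication by a power series $1+O(z)$, and it preserves both $L$ and $L'$. So $\delta(G)$ does not depend on the point. From the definition and (\ref{GI}),
\begin{equation}
\delta(G'G)\leq\delta(G')+\delta(G),\qquad\delta(G_I)=1 .
\label{sub}
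\end{equation}

Suppose that $e=e_1$, and put
\[
L_-=\{g\in L:\lan e_1,g(0)\ran=0\},\qquad L_1=G_I^{-1}L .
\]
The matrix $T_{e_1}(c)$ and its inverse preserve $L_-$, so $L_-$ has codimension one in $L_1$. Also $G_I(e_1+zt)=zJt$. Therefore
\begin{equation}
L_1=L_-\oplus\C\,z^{-1}(e_1+zt).
\label{L1}
\end{equation}

The next lemma extends Dubrovin's rule for the spectrum \cite[Appendix B]{Dub96} to arbitrary $\mu$ and $r$.

\begin{lem}\label{step}
Let $F$ be a Frobenius manifold with $e=e_1$, and put $\mu_1=-d/2$. Suppose that $DL_1\subset L_1$. Then the inversion of $F$ is a Frobenius manifold with the same Euler field, and $G_ID=\hat DG_I$. The spectrum changes only by replacing one pair $\pm\mu_1$ with $\pm(\mu_1+1)$. If $d\neq1$, the hypothesis holds after a translation of $t^N$.
\end{lem}

\begin{proof}
We have $G_IDG_I^{-1}=z\pa_z-z\hat C(E)-\hat\mu$, where $\hat\mu$ is a priori a polynomial in $z^{-1}$. This operator preserves $L$, so $\hat\mu$ does not depend on $z$. Since $G_I$ preserves the pairing, $\hat\mu$ is skew. Commutation with the connection $d-z\hat C$ shows that $\hat\mu$ is constant and satisfies (\ref{hom}).

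The space $L_+=zL+zL_1=\C e_1+zL$ is $D$-stable, and $G_IL_+=\C e_1+zL$ by (\ref{GI}). So $e_1$ is an eigenvector of $\hat\mu$, and Section 2.1 applies.

For the spectrum, compare the filtrations
\[
L\supset L_-\supset L_+\supset zL,\qquad L_1\supset L_-\supset L_+\supset zL_1 .
\]
They share their middle quotient. On the outer quotients, $-D$ acts by $-\mu_1,\ \mu_1$ in the first filtration and by $\mu_1+1,\ -\mu_1-1$ in the second.

Finally, $L_-$ is always $D$-stable, and
\[
(D+\mu_1+1)\,z^{-1}(e_1+zt)=(1+\mu_1-\mu)t-Ue_1-zUt .
\]
This lies in $L_-$ exactly when $E(t^N)=(1-d)t^N$. Since $E(t^N)=(1-d)t^N+r^N$, a translation achieves this if $d\neq1$.
\end{proof}

\subsection{Classification by the Stokes Matrix}

In the next two theorems, all manifolds are given over one small ball of canonical coordinates, as in Lemma \ref{stk}. Chains are required to be defined on some open subset of this ball.

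\begin{thm}\label{stokes}
Let $F,\hat F$ be semisimple Frobenius manifolds of dimension $N\geq2$.

{\rm(i)} They are joined by a chain if and only if $\hat\mS=\epsilon\mS\epsilon$ for a sign matrix $\epsilon$.

{\rm(ii)} If this holds, and either $\mS$ is irreducible or $N\leq3$, they are joined by a quasi-homogeneous chain.

{\rm(iii)} If it holds and $\mS$ is irreducible, the least number of inversions in a chain from $F$ to $\hat F$ is $\delta(G)$, where $\pm G$ is the gauge map. A quasi-homogeneous chain attains this number.
\end{thm}

\begin{proof}
Necessity in (i) follows from Lemma \ref{stk}. For $N\geq4$, sufficiency follows from Lemma \ref{stk} and Theorem \ref{main}. For $N\leq3$ it will follow from (ii). The lower bound in (iii) follows from the uniqueness of $G$ and (\ref{sub}).

It remains to construct quasi-homogeneous chains. Choose $G$ with $GD=\hat DG$, so that $L'$ is $D$-stable. We use induction on $\delta(G)$. If $\delta(G)=0$, then $G$ has degree zero, and by (\ref{coef}) it is a constant isometry. Following it by $S_{\hat e}$ and a translation gives $\hat F$.

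Suppose that $\delta(G)>0$, and consider
\[
W=\{f(0):f\in L\cap zL'\}\subset V .
\]
This space is nonzero: if $g\in L'$ has a pole of order $k\geq1$, take $f=z^kg$. It is $\mu$-stable, because $D$ preserves $L$ and $zL'$. It is isotropic, because $(zL'|zL')\subset z^2\C[[z]]$.

Choose an eigenvector $v\in W$ of $\mu$, with eigenvalue $\mu_1$. At one point choose $f\in L\cap zL'$ with $f(0)=v$, and extend it by $df=zCf$. Then
\[
f=v+zf^{(1)}+\cdots\in L\cap zL'
\]
at every point, and $df^{(1)}=Cv$.

Assume for now that $v$ is invertible somewhere, and shrink the ball accordingly. Apply $S_v$ and an isometry, so that $v=e=e_1$. Now $df^{(1)}=dt$, and we translate so that $t=f^{(1)}$. Shrinking again, we have $t^N\neq0$. By (\ref{L1}),
\[
L_1=L_-\oplus\C\,z^{-1}f .
\]
For $g\in L\cap L'$ we have $(f|g)\in z\C[[z]]$. Hence $L\cap L'\subset L_-$.

The element $(D+\mu_1+1)z^{-1}f$ lies in $L'$ and has no pole, so it lies in $L_-$. Thus $L_1$ is $D$-stable, and Lemma \ref{step} applies. Moreover
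\[
L_1\cap L'=(L\cap L')\oplus\C\,z^{-1}f ,
\]
so $\delta(GG_I^{-1})=\delta(G)-1$. The new Frobenius manifold has the same Stokes matrix up to signs, and $GG_I^{-1}$ intertwines its operator $D$ with $\hat D$. The induction can therefore continue.

The only possible obstacle is a vector $v$ that is nowhere invertible. For irreducible $\mS$, Lemma \ref{split} excludes it, and we obtain a chain with exactly $\delta(G)$ inversions. For $N=2$ it is excluded because $\psi_1^2+\psi_2^2=\lan v,v\ran=0$ forces both $\psi_i$ to be nonzero.

Let $N=3$, and suppose that the obstacle occurs. By Lemma \ref{split}, $\mu$ has skew blocks of sizes one and two in the frame $f_i$. The unit is an eigenvector with three nonzero components. The first block shows that its eigenvalue is zero. The second block is then singular, and hence zero. So $\mu=0$ and $\mS=1$. By (\ref{rot}) the $f_i$ are constant, so the current manifold is a Legendre-type transform of $F_{\rm cub}$, up to an affine isometry.

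Thus for $N=3$ and $\mS\neq1$ there is no obstacle. For $\mS=1$, run the induction from $F$ towards $F_{\rm cub}$. Whether or not it stops early, it joins $F$ to $F_{\rm cub}$. Do the same for $\hat F$ and reverse the second chain.
\end{proof}

A semisimple Frobenius structure continues meromorphically to the universal covering of the space of distinct $u_i$. The Stokes matrices of its branches fill an orbit of the braid group extended by sign changes \cite[Lecture 4]{Dub99}. A chain that matches Euler fields also matches the eigenvalues of $U$. So Theorem \ref{stokes} has the following global form.

\begin{cor}\label{moduli}
Two semisimple Frobenius manifolds of dimension $N\geq2$ are related, after analytic continuation, by a chain matching their Euler fields if and only if their Stokes matrices lie in one orbit of the braid group extended by sign changes.
\end{cor}

\subsection{Reduced Frobenius Manifolds}

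\begin{thm}\label{reduced}
Let $F$ be a semisimple Frobenius manifold with Stokes matrix $\mS$.

{\rm(i)} If $\mS$ is irreducible, a quasi-homogeneous chain takes $F$ to a reduced Frobenius manifold.

{\rm(ii)} Consider two reduced Frobenius manifolds in the orbit of $F$. If one has $\mathrm{Re}\,d<1$, they differ by one Legendre-type transformation and an affine isometry. In any case, if $\mS$ is irreducible, at most $N/2$ inversions are needed to join them.

{\rm(iii)} If $\mS$ is irreducible and $\mS^T\mS^{-1}$ has distinct eigenvalues, the Frobenius manifolds in the orbit, modulo Legendre-type transformations and affine isometries, are in bijection with $\mathbb Z^{[N/2]}$. The vector $k$ corresponds to the spectrum $\pm(\mu_\alpha+k_\alpha)$, $\alpha\leq[N/2]$, together with $0$ for odd $N$.
\end{thm}

\begin{proof}
(i) We follow Dubrovin's procedure; Lemma \ref{split} supplies the invertibility that he assumed. Let $v$ be an eigenvector whose eigenvalue $\mu_1$ has the least real part, and apply $S_v$. If $\mathrm{Re}\,\mu_1\geq-\frac12$, then (\ref{red}) holds. Otherwise $v$ is isotropic and $d\neq1$, so Lemma \ref{step} replaces $\pm\mu_1$ by $\pm(\mu_1+1)$. This decreases $\sum(\mathrm{Re}\,\mu_\alpha)^2$. The eigenvalues move only by integers, so the process ends.

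(ii) Take $G$ with $GD=\hat DG$. By Lemma \ref{basic}(ii) and (\ref{red}), its degree is at most $\frac12(\mathrm{Re}\,d+\mathrm{Re}\,\hat d)\leq1$. If one of the two real parts is less than $1$, then $G$ is a constant isometry. In general $G=G_0+G_1z^{-1}$ with $G_1^*G_1=0$, so $\delta(G)=\mathrm{rank}\,G_1\leq N/2$.

(iii) The Stokes matrix fixes the spectrum modulo integers. No two of the $N$ eigenvalues differ by an integer. So Lemma \ref{basic}(ii) shows that two members with the same spectrum have a constant gauge map. The paired eigenvalues are never $0$ or $-\frac12$. Hence Lemmas \ref{split} and \ref{step} allow us to shift any pair by one step in either direction.
\end{proof}

\subsection{Examples}

\subsubsection{Two-primary models}

For $N=2$ the Stokes matrix has one off-diagonal entry $s$, and its orbit is $\{\pm s\}$. Taking the trace of $\mS^T\mS^{-1}$ gives $2-s^2=2\cos\pi d$. In terms of the polytropic exponent, $d=1-2/h$, this is
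\[
s^2=4\cos^2(\pi/h).
\]
The sequences of \cite{CLT} are thus the level sets of $s^2$. Their resonant sequence, which contains the Benney, dispersionless Toda and dispersionless Dym models, is $s^2=4$. Their fundamental interval $2\leq h\leq\infty$ is $0\leq s^2\leq4$. Their doubly infinite sequences are the case $N=2$ of Theorem \ref{reduced}(iii).

\subsubsection{The projective plane and a point}

Let $F$ be the quantum cohomology of the projective plane \cite{Dub99}. It is generically semisimple, with irreducible Stokes matrix, and
\[
d=2,\qquad \mu=\mathrm{diag}(-1,0,1),\qquad E=t^1\pa_1+3\pa_2-t^3\pa_3 .
\]
Its inversion has $\hat d=0$ and
\[
E\hat t^1=\hat t^1+3\hat t^2,\qquad E\hat t^2=\hat t^2-3\hat t^3,\qquad E\hat t^3=\hat t^3 .
\]
So $I(F)$ is reduced, and $\hat\mu$ is a single nilpotent Jordan block. By Theorem \ref{reduced}(ii), every reduced member of the orbit has this property. Theorem \ref{reduced}(i) would therefore be false if $\mu$ were required to be diagonalizable.

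Now consider the four-dimensional Frobenius manifolds
\[
F'=I(F)+\tfrac16x^3,\qquad F''=S_{e_2}(F)+\tfrac16x^3 ,
\]
both with $d=0$ and Euler field $E+x\pa_x$. The matrix $G_I\oplus1$ is a gauge map from $F''$ to $F'$, so Theorem \ref{main} joins them by a chain.

No such chain is quasi-homogeneous. For $F'$, the invertible eigenvectors of $\mu$ are $ae_1+b\pa_x$ with $ab\neq0$, and none of them is isotropic. So a quasi-homogeneous chain starting from $F'$ contains no inversion, and along it $\mu$ stays nilpotent. The spectrum of $F''$, however, is $\{-1,0,0,1\}$.

By Theorem \ref{reduced}(ii), every reduced member of the orbit of $F''$ is a Legendre-type transform of $F'$. So no quasi-homogeneous chain reduces $F''$ either. Thus irreducibility cannot be dropped from Theorem \ref{stokes}(ii) or Theorem \ref{reduced}(i), already for $N=4$.

\end{document}
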